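\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\let\div\relax
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}

\title{On unforced plasma equilibria with an exactly quasisymmetric flux surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct real-analytic magnetohydrostatic equilibria in solid tori which need no external force, have nested pressure surfaces and no continuous Euclidean symmetry, and are exactly quasisymmetric on a flux surface. The quasi-axisymmetric ones form curves that branch off axisymmetric equilibria. For a suitably designed symmetry direction, this removes the force from a theorem of Constantin, Drivas and Ginsberg and answers their question about quasisymmetry on a flux surface. We also show that the field strength on a flux surface can be prescribed freely among nearly constant, stellarator symmetric, analytic functions, subject to one necessary averaging condition. This yields quasi-helical and quasi-poloidal surfaces. The main idea is to treat quasisymmetry as a free boundary condition, which is coercive when the field lines on the boundary bend inwards.
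\end{abstract}

\maketitle

\section{Introduction}

Let $T\subset\R^3$ be a solid torus. A magnetic field $B$, with current $J=\curl B$ and pressure $P$, is in magnetohydrostatic (MHS) equilibrium under a force $f$ if
\begin{equation}\label{mhs}
 J\times B=\nabla P+f,\quad \div B=0\quad\text{in }T,\qquad B\cdot\hat n=0\quad\text{on }\pa T.
\end{equation}
For plasma confinement one wants $f=0$, and one wants the field lines to lie on nested tori. All the solutions in this paper are of the following kind.

\begin{defi}
A \emph{nested equilibrium} is a solution of \eqref{mhs} with $f=0$, real-analytic up to the boundary, such that $B$ vanishes nowhere, $P$ is constant on $\pa T$, and the critical set of $P$ is one closed curve, along which $P$ has a transversally nondegenerate maximum. The other level sets of $P$ are nested tori, called flux surfaces. The equilibrium is \emph{asymmetric} if no nonzero Killing field of $\R^3$ commutes with $B$.
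\end{defi}

Particles drift across flux surfaces unless the field has more structure. Following \cite{RHB}, $B$ is called weakly quasisymmetric with respect to a vector field $\xi$ if, for a flux function $\psi$,
\begin{gather}
 \div\xi=0,\qquad B\times\xi=-\nabla\psi,\label{qs12}\\
 \xi\cdot\nabla|B|=0.\label{qs3}
\end{gather}
Strong quasisymmetry \cite{BKM1} requires in addition that $\xi\times J=\nabla(\xi\cdot B)$. Axisymmetric fields satisfy these conditions with $\xi_0=Re_\Phi$, where $(R,\Phi,Z)$ are cylindrical coordinates.

Constantin, Drivas and Ginsberg \cite{CDG} considered a divergence-free field $\xi$ near $\xi_0$ with closed orbits, which is Killing for a metric $g$ near the Euclidean metric $\delta$. They constructed a solution of \eqref{mhs} and \eqref{qs12} with nested flux surfaces and
\begin{equation}\label{cdgbound}
 \|f\|_{C^{k,\alpha}}\le c\,\|g-\delta\|_{C^{k+2,\alpha}},
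\end{equation}
for which \eqref{qs3} holds approximately. They asked whether a well chosen $\xi$, possibly built together with the solution, could give exact quasisymmetry on a flux surface or in a volume.

Much has been learned since. Unforced asymmetric equilibria with nested surfaces were found by G\'omez-Serrano, Liehr and Taylor \cite{GLT} and by Landreman \cite{La}, and in every knot type by Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP}. These constructions do not impose \eqref{qs3}. In the opposite direction, the recent preprints of Zhang \cite{Zh}, Li \cite{Li} and Rudolph \cite{Ru} show that a nowhere vanishing unforced equilibrium with nested surfaces is axisymmetric if it is strongly quasisymmetric throughout. For analytic fields, an interval of quasisymmetric surfaces already forces axisymmetry \cite[Theorem 2]{Ru}. We therefore turn to the other half of the question.

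\begin{defi}
A nested equilibrium is \emph{quasisymmetric on the flux surface $\Sigma$} with respect to $\xi$ if \eqref{qs12} holds in all of $T$, with $\psi$ a strictly monotone function of $P$, and
\[
 \xi\cdot\nabla|B|=0,\qquad \xi\cdot B=\text{\rm const.}\qquad\text{on }\Sigma.
\]
\end{defi}

Since $\xi\times J$ is normal to $\Sigma$, the last condition is the tangential part of strong quasisymmetry. Our examples also satisfy the traditional definition: on $\Sigma$, $|B|$ depends on a single linear combination of the Boozer angles (Lemma \ref{geom}).

Garren and Boozer \cite{GB} argued from formal expansions that one surface can be made quasisymmetric. Plunk and Helander \cite{PH} and Plunk \cite{Pl} imposed this as a boundary condition, at first order in the deviation from axisymmetry. Sengupta, Paul, Weitzner and Bhattacharjee \cite{SPWB} studied vacuum fields by an expansion about such a surface. Closest to our results is a remark of Rudolph \cite[\S4]{Ru}, who reports that analytic non-axisymmetric equilibria with a single quasisymmetric flux surface exist. No construction or proof is given there, and nothing is said about the pressure, the type of quasisymmetry or the distance from axisymmetry.

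Our first result gives such equilibria in the regime of \cite{CDG}, with $\xi$ arbitrarily close to $\xi_0$.

\begin{theorem}\label{thmQA}
There are nested equilibria $(T_\varepsilon,B_\varepsilon,P_\varepsilon)$ and nowhere vanishing vector fields $\xi_\varepsilon$ on $T_\varepsilon$ with $2\pi$-periodic flows, depending analytically on $\varepsilon\in(-\varepsilon_0,\varepsilon_0)$, with the following properties.
\begin{enumerate}
\item For $\varepsilon=0$ the equilibrium is axisymmetric and $\xi_0=Re_\Phi$. For $\varepsilon\neq0$ it is asymmetric, and no nonzero Killing field is tangent to $\pa T_\varepsilon$.
\item $B_\varepsilon$ is quasisymmetric on $\pa T_\varepsilon$ with respect to $\xi_\varepsilon$, and $|B_\varepsilon|$ is not constant there.
\item For every $s$, \ $\|\xi_\varepsilon-\xi_0\|_{C^s(T_\varepsilon)}+\big\|\xi_\varepsilon\cdot\nabla|B_\varepsilon|\big\|_{C^s(T_\varepsilon)}\le C_s|\varepsilon|$.
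\end{enumerate}
\end{theorem}

Averaging $\delta$ over the flow of $\xi_\varepsilon$, as in \cite{BKM2,CDG}, gives a metric $g=\delta+O(\varepsilon)$ for which $\xi_\varepsilon$ is Killing, and $g\ne\delta$ when $\varepsilon\neq0$. So for these symmetry directions \eqref{cdgbound} improves to $f=0$, while \eqref{qs3} becomes exact on a flux surface and still holds approximately elsewhere. The solutions continue analytically past $\pa T_\varepsilon$, so this surface can also be viewed as an interior flux surface of a larger nested equilibrium.

The second result shows that much more than a symmetry of $|B|$ can be imposed on a surface. Let $N$ be a positive integer. We call coordinates $(\theta,z)\in\R/2\pi\Z\times\R/2\pi N\Z$ on a flux surface \emph{magnetic angles} if $B$ is a constant multiple of $\pa_\theta+\pa_z$, the measure $dS/|\nabla P|$ is a constant multiple of $d\theta\,dz$, and $B\cdot\pa_\theta$ has the same average along every field line. In our examples $\theta$ is a poloidal angle and $z/N$ a toroidal one. The one-form $B\cdot dx$ is closed on a flux surface, so $|B|^2$ must have the same average along every field line. This accounts for the condition $F_{m,-m}=0$ below.

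\begin{theorem}\label{thmF}
For every $\sigma>0$ there are $c>0$ and $N_0$ such that the following holds for all integers $N\ge N_0$. Let $F=\sum_{m,k\in\Z}F_{m,k}e^{i(m\theta+kz)}$ be real, with $F(-\theta,-z)=F(\theta,z)$ and $F_{m,-m}=0$ for all $m$, and put $\|F\|=\sum e^{2\sigma(|m|+|k|)}|F_{m,k}|$. Suppose that either
\begin{enumerate}
\item[(a)] $\|F\|\le c/N$, or
\item[(b)] $\|F\|\le c$ and $F$ is a function of $m\theta+kz$, for some integers with $k\ne0$ and $m+k\neq0$.
\end{enumerate}
Then there is a nested equilibrium, with magnetic angles on $\pa T$ and a constant $B_*>0$, such that
\[
 |B|^2=B_*^2\,\big(1+F(\theta,z)\big)\qquad\text{on }\pa T.
\]
It is asymmetric unless $F$ is independent of $z$. In case {\rm(b)}, $B$ is quasisymmetric on $\pa T$ with respect to a field $\xi$ which equals $m\pa_z-k\pa_\theta$ there, and $\big|\xi\cdot\nabla|B|\big|\le C/N$ in $T$, with $C$ independent of $N$.
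\end{theorem}

These tori have major radius about $N$, while the minor radius and $|B|$ are of order one. In case (b) the surface is quasi-helical if $m\ne0$, and then $\xi$ has no zeros. If $m=0$ it is quasi-poloidal, a symmetry which cannot hold near a magnetic axis (see \cite[\S2]{Ru}).

To prove the theorems we bend the uniformly twisted force-free cylinder of Gold and Hoyle \cite{GH} into a torus, keeping all field lines closed. The unknown is an embedding of a model torus, and force balance is expressed by saying that the pulled-back current equals its own average. A formulation of this kind, with an average over a two-torus and a Nash--Moser scheme, is used in \cite{EPP}. We average only along the closed field lines and, in the spirit of Lortz \cite{Lo}, make the pressure a function of an integral over each line. The boundary is left free, and its shape is determined by prescribing $|B|$. Because the field lines bend inwards, the linearization of this condition is a Fourier multiplier which is positive on all but one or two pairs of modes. In suitable anisotropic spaces no derivatives are lost, and the ordinary implicit function theorem applies. One exceptional mode is controlled by the radial force balance of the torus. The other is a marginal kink mode, and it produces the branch in Theorem \ref{thmQA} by the argument of Crandall and Rabinowitz \cite{CR}.

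We end with the limits of these results. Unlike in \cite{CDG}, $\xi$ and $T$ are produced by the construction and cannot be prescribed. The rotational transform is a large constant integer, and the pressure gradient is small. We do not decide whether an analytic asymmetric equilibrium can have two quasisymmetric surfaces, which is Open Problem 2 of \cite{Ru}.

\section{Proof of Theorems \ref{thmQA} and \ref{thmF}}\label{proofs}

We first write the problem as a system on a fixed cylinder and check that its solutions have the required geometry. We then solve the system up to one or two scalar equations, using linear estimates proved in the appendices. The scalar equations are solved last.

Fix $a>0$ and a rational $K>0$. Let
\[
 M=\{(x_1,x_2):r\le a\}\times\R/(2\pi K^{-1}\Z),\qquad W=\pa_\theta+\pa_z,
\]
where $(r,\theta)$ are polar coordinates and $z$ is the third coordinate. A two-torus acts on $M$ by rotations in $\theta$ and translations in $z$. A tensor field $u$ has \emph{type} $(m,k)\in\Z\times K\Z$ if $\Lie_{\pa_\theta}u=imu$ and $\Lie_{\pa_z}u=iku$, and $u_{m,k}$ denotes the component of a general $u$ of that type. We always write
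\[
 \omega=m+k,\qquad n=|m|+|k|,\qquad \dot u=\Lie_Wu .
\]
The flow of $W$ is periodic. The \emph{mean} $\av u$ is the average of $u$ over this flow, that is, the sum of the components with $\omega=0$. The nonzero values of $\omega$ are bounded away from zero.

The metric $g_\kappa=dx_1^2+dx_2^2+(1+\kappa x_1)^2dz^2$ is flat. For $\kappa=1/N$ it is the Euclidean metric in the coordinates
\begin{equation}\label{coords}
 R=N+x_1,\qquad \Phi=z/N,\qquad Z=-x_2 .
\end{equation}
Given a small vector field $\eta$ on $M$ and small parameters $\beta,\kappa$, put $X=\mathrm{id}+\eta$, $G=X^*g_\kappa$, and
\[
 \jmath=(1+\kappa X_1)\det DX,\qquad w=G(W,\cdot),\qquad q=G(W,W),\qquad E=\av q,\qquad b=E^{\beta-1}.
\]
Thus $\jmath$ is the volume density of $G$. Our interior equations are
\begin{equation}\label{int}
 d(bw)-\av{d(bw)}=0,\qquad W\jmath=0\qquad\text{in }M.
\end{equation}
For $\eta=0$ and $\beta=\kappa=0$ they hold, $E=E_0:=1+r^2$, and $bW$ is the Gold--Hoyle field $B^0=W/E_0$.

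\begin{lemma}\label{mhslem}
If \eqref{int} holds, then $bW$ and $P=\frac{\beta}{1-2\beta}E^{2\beta-1}$ solve the unforced MHS equations on $(M,G)$.
\end{lemma}

\begin{proof}
The field $bW$ is tangent to $\pa M$, and it is divergence-free because $Wb=W\jmath=0$. Cartan's formula for the invariant form $\av{bw}$ gives $\iota_Wd\av{bw}=-d(bE)$. The one-form dual to the Lorentz force is therefore $b\,\iota_Wd(bw)=-b\,dE^\beta=dP$.
\end{proof}

We will use a second form of the first equation in \eqref{int}. With $\varrho=1+\kappa X_1$, the one-form dual to the acceleration $\nabla^G_WW$ is
\begin{equation}\label{acc}
 A=\big(W^2X_1-\kappa\varrho\,(WX_3)^2\big)dX_1+W^2X_2\,dX_2+W(\varrho^2WX_3)\,dX_3 .
\end{equation}
Since $\iota_Wdw=A-\frac12dq$, we have for every $X$
\begin{equation}\label{qid}
 \iota_W\big(d(bw)-\av{d(bw)}\big)=b\Big(A-\tfrac12dq+dE-(q-E)\,d\log b\Big).
\end{equation}

We impose three boundary conditions:
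\begin{equation}\label{bc}
 E=1+\alpha^2,\qquad \pa_rE/\jmath=\text{const.},\qquad \av{w(\pa_\theta)}=\text{const.}\qquad\text{on }\pa M .
\end{equation}
Here $\alpha$ is a parameter near $a$, and the two constants are free. The first condition makes the boundary a pressure surface. The other two normalize its parametrization.

Suppose now that $\kappa=1/N$, where $N$ and $NK\ge3$ are integers. We lift $X$ to the cover of $M$ on which $z$ has period $2\pi N$. As $\eta$ is small in $C^1$, \eqref{coords} turns $X$ into an embedding onto a solid torus $T\subset\R^3$. We set $B=X_*(bW)$ and identify functions on $T$ with their pull-backs. Everything is invariant under rotation through $2\pi/(NK)$ about the $Z$-axis.

\begin{lemma}\label{geom}
In this situation let $0<\beta<\frac12$, let $N$ be large, and let $\eta$ be an analytic solution of \eqref{int}, \eqref{bc} which is small in $C^3$.
\begin{enumerate}
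\item $(T,B,P)$ is a nested equilibrium, and $(\theta,z)$ are magnetic angles on $\pa T$.
\item There is an analytic vector field $\Theta$ with $2\pi$-periodic flow, commuting with $W$ and equal to $\pa_\theta$ on the boundary, with the following property. If $q|_{\pa M}$ is a function of $m\theta+kz$ with $m+k\neq0$, then $B$ is quasisymmetric on $\pa T$ with respect to $\xi=X_*\big(mW-(m+k)\Theta\big)$. Moreover $|B|$ is then a function of $m\vartheta+kN\varphi$ on $\pa T$, where $(\vartheta,\varphi)$ are Boozer angles.
\item A Killing field which commutes with $B$ is tangent to $\pa T$. A Killing field tangent to $\pa T$ is a multiple of $\xi_0$. If $\xi_0$ commutes with $B$, then $q|_{\pa M}$ is independent of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $y=e^{-iz}(x_1+ix_2)$ and $z$. In them $W$ is the third coordinate field, and $E$, $\jmath$ depend only on $y$. The function $E$ is $C^2$-close to $1+|y|^2$ and constant on $|y|=a$. So it has one critical point, a nondegenerate minimum, and its other level sets are nested circles. The pressure is a decreasing function of $E$ with nonzero derivative. On $\pa T$, the function $b$ is constant and $dS/|\nabla E|=(a\jmath/\pa_rE)\,d\theta\,dz$. With Lemma \ref{mhslem} and \eqref{bc}, this proves (1).

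For (2), put
\begin{equation}\label{Theta}
 S(e)=\frac1{2\pi}\int_{\{E\le e\}}\jmath\,dy,\qquad \Theta=\jmath^{-1}\nabla_y^\perp S(E).
\end{equation}
By the analytic Morse lemma, $S$ is analytic down to the minimum of $E$, and $S'>0$. The field $\Theta$ preserves $E$ and $\jmath\,dy\,dz$ and commutes with $W$. Its orbits have period $2\pi$ by the coarea formula. On the boundary it is a positive constant multiple of $\pa_\theta$ by \eqref{bc}, so it equals $\pa_\theta$ there. Hence $\xi$ satisfies \eqref{qs12} with $d\psi=-(m+k)\,b\,dS(E)$. On the boundary $\xi=m\pa_z-k\pa_\theta$, which annihilates $|B|^2=b^2q$.

Since $\iota_Wd(bw)=-dE^\beta$, the restriction of $w$ to $\pa M$ is closed. Therefore
\[
 w|_{\pa M}=I_1\,d\theta+I_2\,dz+d\phi,\qquad W\phi=q-E,\quad\av\phi=0,
\]
where $I_1,I_2$ are constants by \eqref{bc}, and $I_1+I_2=E$. Like $q$, the function $\phi$ depends only on $m\theta+kz$. So $\xi\cdot B=b(mI_2-kI_1)$ is constant. Let $\vartheta=\theta+\phi/E$ and $N\varphi=z+\phi/E$. In these angles both $w|_{\pa M}=I_1d\vartheta+NI_2d\varphi$ and the flux form $\iota_B(dS/|\nabla P|)$, which is a multiple of $d\theta-dz$, have constant coefficients. They are thus Boozer angles. Finally, $m\vartheta+kN\varphi$ is a function of $m\theta+kz$ with derivative $q/E>0$. This proves (2).

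If a Killing field $\mathbf k$ commutes with $B$, then $\mathbf k\cdot\nabla P$ is constant by \eqref{mhs}. It vanishes on the magnetic axis, so $\mathbf k$ is tangent to $\pa T$. The Killing fields tangent to a compact torus generate a compact group of rotations. This group is not $SO(3)$, so it is trivial or consists of the rotations about one line. That line is invariant under a rotation of order $NK\geq3$ about the $Z$-axis, and so it is the $Z$-axis.

If $\xi_0$ commutes with $B$, its flow on $\pa T$ preserves $W$, $d\theta\wedge dz$ and $\av w$. It then preserves the independent forms $d\theta-dz$ and $I_1d\theta+I_2dz$, so $\xi_0=c_1\pa_\theta+c_2\pa_z$ with constant coefficients. Along its orbits $X_1$ and $X_2$ are constant, so $\theta$ stays in a small interval. Thus $c_1=0$ and $\pa_zq=0$.
\end{proof}

Formula \eqref{Theta} makes sense for all small $\beta,\kappa$. By the Morse lemma with parameters, $\Theta$ varies analytically in analytic families of solutions. If a solution is invariant under the flow of $m\pa_z-k\pa_\theta$ with $m+k\ne0$, then $E$ and $\jmath$ are radial, and therefore
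\begin{equation}\label{symcase}
 \Theta=\pa_\theta,\qquad \big(mW-(m+k)\Theta\big)(b^2q)=0\qquad\text{in all of }M.
\end{equation}

We now introduce the function spaces. Fix $\sigma>0$, and let $\rho>0$ be small. Define
\begin{gather*}
 \gamma_l(n)=\rho^l\sum_{j\ge0}\frac{(\sigma n)^j}{(j+l)!},\qquad
 \|u\|_s=\sum_{m,k}\sum_{l\ge0}\gamma_l(n)\sum_{I\in\{1,2\}^l}\|\pa^Iu_{m,k}\|_{H^s(M)},\\
 |h|_s=\sum_{m,k}(1+n)^{s-\frac12}e^{\sigma n}|h_{m,k}| ,
\end{gather*}
for fields $u$ on $M$ and $h$ on $\pa M$. The derivatives $\pa^I$ act on Cartesian components. Call the resulting spaces $\mathcal A^s$ and $\mathcal B^s$, and let
\[
 \mathcal H^s=\{u\in\mathcal A^s:\ddot u\in\mathcal A^{s-1}\},\qquad \mathcal X=\{\eta:\eta,\dot\eta\in\mathcal H^4\}.
\]
By Appendix \ref{spaces}, $\mathcal A^s$ for $s\ge2$ and $\mathcal H^s$ for $s\ge3$ are Banach algebras of analytic functions. The trace $\mathcal A^s\to\mathcal B^s$ has a bounded right inverse $\mathsf E$ which preserves types. We need three further spaces, all consisting of objects of mean zero:
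\begin{itemize}
\item $\mathcal Z$, the pairs formed by a closed two-form and a function, both in $\mathcal H^3$;
\item $\mathcal D$, the functions on $\pa M$ with finite norm $|Wh|_4+|W^3h|_3$;
\item $\mathcal F$, the functions on $\pa M$ with finite norm $|Wh|_4$.
\end{itemize}

The left side of \eqref{int} is an analytic map from a neighborhood of $0$ in $\mathcal X\times\R^2$ to $\mathcal Z$. Indeed, $q$ and $E$ lie in $\mathcal H^4$, and so does $b=E_0^{\beta-1}(E/E_0)^{\beta-1}$ by power series. Hence $bw=\sum v_i\,dX_i$ with $v_i\in\mathcal H^4$, and $d(bw)=\sum dv_i\wedge dX_i\in\mathcal H^3$. Also $W\jmath$ is a polynomial in $\kappa$, $X_1$, $WX_1$, $D\eta$ and $D\dot\eta$. Let $\mathscr L$ be the derivative of this map with respect to $\eta$ at the origin. It preserves types, so it annihilates $W$-invariant fields.

We use two choices of $(K,a)$. The function
\[
 \tau(\alpha)=\log(1+\alpha^2)-\frac{3\alpha^2}{1+\alpha^2}
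\]
vanishes at $0$, decreases on $(0,\sqrt2)$, and then increases to infinity. Let $a_*>\sqrt2$ be its only positive zero.

\smallskip
\noindent\textbf{Case I:} $K=1-1/L$ and $a=a_1\le\frac13$, where the integer $L$ and the radius $a_1$ are given by Lemma \ref{kink}. The \emph{critical types} are $\pm(1,0)$ and $\pm(1,-K)$.

\smallskip
\noindent\textbf{Case II:} $K=1$ and $a=a_*$. The critical types are $\pm(1,0)$.

\smallskip
The next lemma is proved in Appendices \ref{radial} and \ref{estimates}.

\begin{lemma}\label{linear}
In both cases the following hold if $\rho$ is small enough.
\begin{enumerate}
\item The map $\eta\mapsto(\mathscr L\eta,\eta_r|_{\pa M})$ is an isomorphism from $\{\eta\in\mathcal X:\av\eta=0\}$ onto $\mathcal Z\times\mathcal D$.
\item If $\eta$ has type $(m,k)$ with $\omega\ne0$ and $\mathscr L\eta=0$, then the first variation of $q$ is $-2r\,Y_{m,k}(r)\,\eta_r$. Here $Y_{m,k}=Y_{-m,-k}$ is a real function which does not depend on the radius of the cylinder. For the critical types $Y_{m,k}(a)=0$, and in Case I, $Y_{1,-K}'(a)\ne0$. For all other types with $\omega\ne0$,
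\begin{equation}\label{coercive}
 Y_{m,k}(a)\ge c\,(1+\omega^2/n).
\end{equation}
\end{enumerate}
\end{lemma}

Let $\chi_0=\cos\theta$ and $\chi_1=\cos(\theta-Kz)$. Our last boundary condition prescribes the field strength up to the critical types:
\begin{equation}\label{bcq}
 q-E=(1+\alpha^2)F+\nu_0\chi_0+\nu_1\chi_1\qquad\text{on }\pa M.
\end{equation}
Here $F\in\mathcal F$ is even, and the numbers $\nu_0,\nu_1$ are unknown. We also require that in the cosine series of $\eta_r|_{\pa M}$ the coefficient of $\chi_0$ be $0$ and that of $\chi_1$ be a parameter $\varepsilon$. In Case II we omit $\chi_1$, $\nu_1$ and $\varepsilon$ throughout.

\begin{prop}\label{solve}
For $(\alpha,\beta,\kappa,F,\varepsilon)$ in a ball about $(a,0,0,0,0)$, the system \eqref{int}, \eqref{bc}, \eqref{bcq} has a solution $(\eta,\nu_0,\nu_1)\in\mathcal X\times\R^2$ with this normalization, depending analytically on the parameters. Moreover:
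\begin{enumerate}
\item If $\beta,\kappa,F,\varepsilon$ all vanish, then $X=(\frac\alpha ax_1,\frac\alpha ax_2,z)$.
\item Suppose a closed subgroup of the two-torus preserves $g_\kappa$, $F$ and $\varepsilon\chi_1$. Then it preserves $\eta$, and $\nu_i=0$ unless it preserves $\chi_i$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $(x_1,x_2,z)\mapsto(x_1,-x_2,-z)$ preserves $g_\kappa$ and reverses $W$. We work with fields $\eta$ which are invariant under it. Then $\eta_r$, $q$, $E$, $\jmath$ and $w(\pa_\theta)$ are even in $(\theta,z)$.

\smallskip
\noindent\textbf{Step 1: The interior equations.}
Let $h\in\mathcal D$, and let $\zeta\in\mathcal B^4$ be a $W$-invariant vector field along $\pa M$, both small and symmetric. By Lemma \ref{linear}(1) and the implicit function theorem, \eqref{int} has a unique small solution with
\[
 \av\eta=\mathsf E\zeta,\qquad (\eta-\av\eta)_r|_{\pa M}=h .
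\]
It is analytic in $(h,\zeta,\beta,\kappa)$, and it is symmetric by uniqueness.

\smallskip
\noindent\textbf{Step 2: A gain of regularity.}
For general $\eta\in\mathcal X$ we only know that $\dot q\in\mathcal A^3$. For the solutions of Step 1, applying $\Lie_W$ to \eqref{qid} gives
\[
 \tfrac12\,d\dot q=\dot A-\dot q\,d\log b .
\]
By \eqref{acc}, $\dot A$ is a polynomial in $\kappa$, $X_1$, $DX$, $D(WX)$ and $W^jX$ with $1\le j\le3$. All of these lie in $\mathcal A^3$. So $\dot q$ and $d\dot q$ are analytic $\mathcal A^3$-valued functions of $(h,\zeta,\beta,\kappa)$, and $\dot q$ is an analytic $\mathcal A^4$-valued function. Consequently $(q-E)|_{\pa M}$ is analytic with values in $\mathcal F$.

The three quantities in \eqref{bc} are even, $W$-invariant and analytic in the data. We regard the first as an element of $\mathcal B^4$, and the other two as elements of $\mathcal B^3$ modulo constants.

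\smallskip
\noindent\textbf{Step 3: The boundary conditions.}
We differentiate \eqref{bc}, \eqref{bcq} with respect to $(h,\nu_0,\nu_1,\zeta)$ at the base point. The derivative preserves types, so it splits into two blocks.

By Lemma \ref{linear}(2), the block coming from \eqref{bcq} is
\[
 (h,\nu_0,\nu_1)\mapsto-2a\sum Y_{m,k}(a)h_{m,k}-\nu_0\chi_0-\nu_1\chi_1,
\]
where $h$ has no component of critical type. The ratio of the weights of $\mathcal D$ and $\mathcal F$ is comparable to $1+\omega^2/n$. So this map, which is bounded by Step 2, has a bounded inverse by \eqref{coercive}.

In the other block the variation is $\eta=\mathsf E\zeta$, which commutes with $W$. Near the boundary write $\eta=\eta_r\pa_r+\mathsf u\,\pa_\theta+\mathsf v\,W$, where $\mathsf u,\mathsf v$ are odd and $W$-invariant. The variations of $E$, $\jmath$ and $w$ are $2r\eta_r$, $\div\eta=r^{-1}\pa_r(r\eta_r)+\pa_\theta\mathsf u$ and $\Lie_\eta(dz+r^2d\theta)$. Those of the three quantities in \eqref{bc} are therefore
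\[
 2a\eta_r,\qquad-2a\,\pa_\theta\mathsf u,\qquad 2a\eta_r+a^2\pa_\theta\mathsf u+(1+a^2)\pa_\theta\mathsf v .
\]
When $\omega=0$ we have $n=2|m|$. So $\pa_\theta$ is an isomorphism from odd invariant functions in $\mathcal B^4$ onto even invariant functions in $\mathcal B^3$ modulo constants. This block is thus triangular and invertible, and the implicit function theorem gives a locally unique analytic solution.

The map in (1) satisfies all the conditions with $h=0$ and $\nu_i=0$, because $\mathsf E$ reproduces $x_1$ and $x_2$. For (2), repeat the argument in the closed subspaces of fields invariant under the subgroup, keeping only the invariant $\chi_i$. The resulting solution agrees with the previous one near the base point by uniqueness, and on the whole invariant part of the ball by analyticity.
\end{proof}

The number $\nu_0$ is tied to the balance of radial forces. Let $\Pi=P+\frac12|B|^2$, so that $\nabla_BB=\nabla\Pi$. Let $\Pi_*$ be the constant boundary value of $P+\frac12b^2E$, and let $B_3=b\varrho\,WX_3$ be the toroidal component of $B$. In the metric $g_\kappa$,
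\[
 \div\big((\Pi-\Pi_*)\pa_1-(B\cdot\pa_1)B\big)=\frac\kappa\varrho\,(\Pi-\Pi_*-B_3^2).
\]
We integrate over $X(M)$ and use \eqref{bcq}. With $n_1=\hat n\cdot\pa_1$, this gives
\begin{equation}\label{virial}
 \frac{b^2}2\int_{\pa M}\big((1+\alpha^2)F+\nu_0\chi_0+\nu_1\chi_1\big)n_1\,dS=\kappa\,\mathcal I,\qquad
 \mathcal I:=\int_M(\Pi-\Pi_*-B_3^2)\det DX\,dx .
\end{equation}
For the solution in Proposition \ref{solve}(1) we have $\Pi=1/(2E)$ and $B_3=1/E$, so
\begin{equation}\label{tension}
 \mathcal I=\frac{2\pi^2}K\int_1^{1+\alpha^2}\Big(\frac1{2E}-\frac1{2(1+\alpha^2)}-\frac1{E^2}\Big)dE=\frac{\pi^2}K\,\tau(\alpha).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmQA}]
Take Case I with $\sigma=1$ and $F=0$. If $\varepsilon=0$, the solution is invariant under translations in $z$ and $\nu_1=0$, by Proposition \ref{solve}(2). Thus $\nu_1=\varepsilon\tilde\nu(\alpha,\beta,\kappa,\varepsilon)$ with $\tilde\nu$ analytic.

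When $\beta=\kappa=\varepsilon=0$, the map $X$ is the dilation onto the cylinder of radius $\alpha$, and it preserves $W$. So $\pa_\varepsilon\eta\circ X^{-1}$ is annihilated by the operator $\mathscr L$ of that cylinder. Applying Lemma \ref{linear}(2) to its components of type $\pm(1,-K)$, we find
\[
 \tilde\nu(\alpha,0,0,0)=-2\alpha\,Y_{1,-K}(\alpha).
\]
This function has a simple zero at $\alpha=a$. Hence there is an analytic function $\alpha(\beta,\kappa,\varepsilon)$ along which $\nu_1=0$, and we use it from now on.

Consider $D=\pa_\theta X_1\,\pa_zX_2-\pa_\theta X_2\,\pa_zX_1$ on $\pa M$. It vanishes identically exactly when $\pa_z$ is tangent to $X(\pa M)$. In particular it vanishes for $\varepsilon=0$, so $D=\varepsilon\tilde D$ with $\tilde D$ analytic. At the base point $\tilde D=-a\,\pa_z\pa_\varepsilon\eta_r$, which is not identically zero by our normalization. So $D\not\equiv0$ for all small $\beta$, $\kappa$ and $\varepsilon\ne0$.

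Now fix a small $\beta>0$ and $\kappa=1/N$, with $N$ a large multiple of $L$. Lemma \ref{geom}(1) gives nested equilibria $(T_\varepsilon,B_\varepsilon,P_\varepsilon)$ with $q=1+\alpha^2+\nu_0\cos\theta$ on the boundary. Since $\tau(a_1)<0$, \eqref{virial} and \eqref{tension} show that $\nu_0\ne0$. Put
\[
 \xi_\varepsilon=N\,X_*(W-\Theta).
\]
This field has no zeros, because $dz(W-\Theta)=1$, and its flow is $2\pi$-periodic. Assertion (2) is Lemma \ref{geom}(2) with $(m,k)=(1,0)$. For $\varepsilon=0$, \eqref{symcase} shows that this field is $N\pa_z=Re_\Phi$ and that \eqref{qs3} holds everywhere. Assertion (3) follows from the analytic dependence on $\varepsilon$. Finally, for $\varepsilon\ne0$ the field $\xi_0$ is not tangent to $\pa T_\varepsilon$, because $D\not\equiv0$. Lemma \ref{geom}(3) completes the proof of (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}]
Take Case II, and note that $\|F\|$ controls the norm of $F$ in $\mathcal F$. We must choose $\alpha$ so that $\nu_0=0$. Since $n_1$ is close to $\cos\theta$, we have $\int\chi_0n_1\,dS\ne0$. By \eqref{virial}, $\nu_0=0$ if and only if
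\begin{equation}\label{last}
 \kappa\,\mathcal I=\mathcal J,\qquad \mathcal J:=\frac{b^2}2(1+\alpha^2)\int_{\pa M}Fn_1\,dS .
\end{equation}
Both $\mathcal I$ and $\mathcal J$ are analytic in $(\alpha,\beta,\kappa,F)$. We shrink the ball so that their first and second derivatives are bounded, and fix $\alpha_-<a_*<\alpha_+$ close to $a_*$. By \eqref{tension} there is $c_1>0$ such that $\pm\mathcal I\ge c_1$ at $\alpha=\alpha_\pm$, for all small $\beta,\kappa,F$.

Fix a small $\beta>0$ and let $\kappa=1/N$. In case (a), $|\mathcal J|\le C\|F\|\le Cc\kappa$. In case (b), the flow of $m\pa_z-k\pa_\theta$ preserves $F$ and $g_0$, but not $\chi_0$. So at $\kappa=0$ we have $\nu_0=0$ by Proposition \ref{solve}(2), and hence $\mathcal J=0$. As $\mathcal J$ also vanishes when $F=0$, we obtain $|\mathcal J|\le C\kappa\|F\|\le Cc\kappa$ again. If $Cc<c_1$, the intermediate value theorem gives $\alpha\in(\alpha_-,\alpha_+)$ satisfying \eqref{last}.

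For this $\alpha$ we have $|B|^2=b^2(1+\alpha^2)(1+F)$ on the boundary. Lemma \ref{geom} gives all the assertions except the last estimate. In case (b), the function $\big(mW-(m+k)\Theta\big)(b^2q)$ is analytic in $(\alpha,\kappa)$, and it vanishes for $\kappa=0$ by \eqref{symcase}. It is therefore $O(1/N)$, uniformly for $\alpha\in[\alpha_-,\alpha_+]$.
\end{proof}

\appendix

\section{Spaces of analytic functions}\label{spaces}

Here we verify the properties of the spaces used in Section \ref{proofs}. Giving normal derivatives a smaller radius of analyticity than tangential ones is a familiar device; see for instance \cite{CKV}. Constants may depend on $a,K,\sigma,s$, but not on $\rho$ once it is small.

\begin{lemma}
Let $s\ge2$ and let $\rho$ be small.
\begin{enumerate}
\item $\|uv\|_s\le C\|u\|_s\|v\|_s$, and $\|u\|_{s+1}$ is equivalent to $\|u\|_s+\|\nabla u\|_s$. The elements of $\mathcal A^s$ extend analytically, with bounds, to a fixed larger cylinder. The functions $E_0^{-1}$ and $\log E_0$ belong to $\mathcal A^s$.
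\item For $s\ge3$, $\mathcal H^s$ is an algebra, and first derivatives map $\mathcal H^{s+1}$ to $\mathcal H^s$.
\item The trace $\mathcal A^s\to\mathcal B^s$ is bounded. It has a bounded right inverse $\mathsf E$ which preserves types, reality and the symmetry $(\theta,z)\mapsto(-\theta,-z)$, and which reproduces $x_1$ and $x_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights increase with $n$, and $\gamma_0(n)=e^{\sigma n}$. Comparing the series term by term, and using $\binom{l+l'}l\binom{j+j'}j\le\binom{l+l'+j+j'}{l+j}$, we get
\begin{equation}\label{weights}
 \binom{l+l'}{l}\gamma_{l+l'}(n+n')\le\gamma_l(n)\gamma_{l'}(n'),\qquad (n+l)\gamma_l(n)\le C\rho\,\gamma_{l-1}(n)\quad(l\ge1).
\end{equation}
In particular $\gamma_l(n+1)\le e^\sigma\gamma_l(n)$. The type of a tensor and the types of its Cartesian components differ by a bounded shift in $m$, so either may be used to define the norm.

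The product estimate follows from the Leibniz rule, the first inequality in \eqref{weights} and the algebra property of $H^s$. It also holds for the norms truncated to $l\le l_0$, uniformly in $l_0$. The equivalence of norms holds term by term. Since $\gamma_l(n)\ge\rho^l(\sigma n)^j/(j+l)!$, we have $|\pa^I\pa_z^ju|\le C(j+l)!\,\rho^{-l}\sigma^{-j}\|u\|_s$ for $I\in\{1,2\}^l$, which gives the analytic extension. As $\gamma_l(0)=\rho^l/l!$, a radial function analytic on the closed disk lies in $\mathcal A^s$ for small $\rho$. This proves (1).

Part (2) follows from $W^2(uv)=\ddot uv+2\dot u\dot v+u\ddot v$, because $W$ maps $\mathcal A^s$ to $\mathcal A^{s-1}$ and $\Lie_W$ commutes with $\nabla$.

The trace bound uses only the terms with $l=0$. Define
\[
 \mathsf Ee^{i(m\theta+kz)}=(r/a)^pe^{i(m\theta+kz)},\qquad p=|m|+2\lceil|k|\rceil,
\]
and apply $\mathsf E$ to vector fields through their Cartesian components. The right side is a monomial in $x_1\pm ix_2$ times $e^{ikz}$. Its derivatives of order $l$ in $(x_1,x_2)$ vanish for $l>p$ and are otherwise bounded by $(p/a)^l(r/a)^{p-l}$. Their $H^s$ norms are thus at most $C^{l+1}(1+n)^{l+s-1/2}$. By \eqref{weights}, $\gamma_l(n)\le(C\rho)^l(1+n)^{-l}e^{\sigma n}$, and summing over $l$ proves (3).
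\end{proof}

\section{The radial equation}\label{radial}

In this section we prove Lemma \ref{linear}(2). The system \eqref{ode} below is a form of Newcomb's equation for marginal modes of a screw pinch \cite{Ne}.

Let $\eta$ be smooth, of type $(m,k)$ with $\omega\ne0$, and let $\mathscr L\eta=0$. Then $\div\eta=0$. The first variations of $E$ and $b$ vanish, because they are $W$-invariant and of type $(m,k)$. Put $U=r\eta_r$, and define $V$ by writing the variation of $q$ as $-2(U+V)$. Since $W\cdot\nabla\eta=i\omega\eta+e_z\times\eta$, the variation of \eqref{acc} is dual to $-\omega^2\eta+2i\omega\,e_z\times\eta-\nabla U$. Linearizing \eqref{qid} therefore gives
\[
 \omega^2\eta-2i\omega\,e_z\times\eta=\nabla V-\frac{4r}{E_0}(U+V)\,e_r .
\]
The $\theta$ and $z$ components read $\eta_\theta=2i\eta_r/\omega+imV/(r\omega^2)$ and $\eta_z=ikV/\omega^2$, so $(U,V)$ determines $\eta$. We drop the factor $e^{i(m\theta+kz)}$ and set
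\[
 \mu=m/\omega,\qquad Q=\mu^2+(1-\mu)^2r^2 .
\]
Then $\div\eta=0$ and the radial component become
\begin{equation}\label{ode}
 rU'=2\mu U+QV,\qquad rV'=(\omega^2-4)U-2\mu V+\frac{4r^2}{E_0}(U+V).
\end{equation}
The system is unchanged under $(m,k)\mapsto(-m,-k)$, so we assume $m\ge0$.

The point $r=0$ is a regular singular point with exponents $\pm m$. The bounded solutions with $U(0)=0$ are the multiples of one real solution. For this solution $y=V/U$ satisfies
\begin{equation}\label{ric}
 ry'=\mathcal R(y):=\omega^2-(2+\mu y)^2-(1-\mu)^2r^2y^2+\frac{4r^2}{E_0}(1+y).
\end{equation}
If $m\geq1$, then $y$ is analytic in $r^2$ near $0$, and
\[
 y(0)=\frac{m-2\mu}{\mu^2}=\frac{\omega^2-2\omega}m .
\]
If $m=0$, then $y\sim2/r^2$. The formula in Lemma \ref{linear}(2) holds with $Y_{m,k}=1+y$.

At the first positive zero of $U$, if there is one, $y$ tends to $-\infty$. Call $\underline y$ a \emph{barrier} if $r\underline y'\le\mathcal R(\underline y)$ on $(0,a]$ and $y>\underline y$ for small $r>0$. If there is a barrier, then by comparison $y>\underline y$ and $U\ne0$ on $(0,a]$.

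\begin{lemma}\label{kink}
If the integer $L$ is large and $K=1-1/L$, there is $a_1\in(0,\frac13]$ such that, for the type $(1,-K)$, we have $U\ne0$ on $(0,a_1]$, $y(a_1)=-1$ and $y'(a_1)<0$.
\end{lemma}

\begin{proof}
For any type with $m\ge1$, substitution in \eqref{ric} shows that $v=y+2\mu/Q$ satisfies
\begin{equation}\label{veq}
 rv'=\omega^2-\Gamma+\frac{4r^2}{E_0}v-Qv^2,\qquad v(0)=\frac m{\mu^2},\qquad
 \Gamma:=\frac{4r^2}{QE_0}+\frac{4\mu(1-\mu)^2r^2}{Q^2}.
\end{equation}
For the type $(1,-K)$ we have $\omega=1/L$ and $\mu=L$. Let $t=\sqrt L\,r$ and $\tilde v=L^2v$. As $L\to\infty$, uniformly for $2\le t\le6$, we have $L^2(\omega^2-\Gamma)\to1-4t^2\le-15$, $Q/L^2\to1$ and $r\to0$. For large $L$ it follows that, on this interval and as long as $\tilde v$ is finite,
\[
 t\,\pa_t\tilde v\le-\tfrac34(16+\tilde v^2),\qquad\text{that is,}\qquad t\,\pa_t\arctan(\tilde v/4)\le-3 .
\]
Since $3\log3>\pi$, the function $y$ tends to $-\infty$ at some $r\le6/\sqrt L\le\frac13$. As $y(0)=-1+K^2>-1$, there is a first radius $a_1$ where $y=-1$. There $a_1y'=\mathcal R(-1)\le L^{-2}-(L-2)^2<0$.
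\end{proof}

\begin{lemma}\label{signs}
In Cases I and II, $U\ne0$ on $(0,a]$ for every type with $\omega\ne0$. Moreover $Y_{1,0}\equiv0$, and \eqref{coercive} holds for all noncritical types with $\omega\neq0$.
\end{lemma}

\begin{proof}
For the type $(1,0)$ the solution is $U=r$, $V=-r$, which is a rigid translation. The other critical type was treated in Lemma \ref{kink}. For each noncritical type we first find a barrier with $\underline y(a)\ge-1$, so that $Y_{m,k}(a)>0$.

\smallskip
\noindent\textbf{Step 1: $m=0$.}
The function $r^{-2}$ is a barrier, since $\mathcal R(r^{-2})=\omega^2-r^{-2}$.

\smallskip
\noindent\textbf{Step 2: $m\ge1$, and $\mu<0$ or $\mu\ge2$.}
By \eqref{veq}, $-2\mu/Q$ is a barrier whenever $\Gamma\le\omega^2$ on $[0,a]$. It is at least $-1$ for these $\mu$, and at least $-\frac12$ if $|\mu|\ge4$. We use the elementary inequalities
\[
 QE_0\ge(|\mu|+|1-\mu|)^2r^2,\qquad Q^2\ge4\mu^2(1-\mu)^2r^2,\qquad Q\ge\mu^2 .
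\]
If $\mu<0$, they give $\Gamma\le4/(1+2|\mu|)^2\le\mu^{-2}\le\omega^2$. If $\mu\ge2$, they give
\[
 \Gamma\le\frac4{(2\mu-1)^2}+\frac1\mu<1\qquad\text{and}\qquad\Gamma\le\frac{6r^2}\mu=\frac{6r^2}{m\omega}\,\omega^2 .
\]
The first bound settles Case II, where $\omega$ is an integer. In Case I, where $a\le\frac13$, the second settles the types with $m\omega\ge1$. In that case $L\omega$ is a positive integer congruent to $m$ modulo $L-1$. If $L\omega\ne m$, one of these two integers is at least $L$, and so $m\omega\ge1$. If $L\omega=m$, then $\mu=L$, and $m\ge2$ because the type is not critical. The solution $y$ of Lemma \ref{kink} is then a barrier, since it has the same $\mu$, a smaller $\omega^2$ and a smaller initial value.

\smallskip
\noindent\textbf{Step 3: $m\ge1$ and $0<\mu<2$, with $(m,\mu)\ne(1,1)$.}
In Case I the constant $-1$ is a barrier, because
\[
 y(0)+1=\frac{m-1+(1-\mu)^2}{\mu^2}>0,\qquad
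 \mathcal R(-1)=\frac{m^2-1}{\mu^2}+(1-\mu)^2\Big(\frac{1+\mu(2-\mu)}{\mu^2}-r^2\Big)\ge0
\]
for $r\le\frac12$. In Case II we have $\omega\ge2$, so $\mathcal R(0)\ge0$. If $\omega>2$, then $y(0)>0$. If $\omega=2$, then $y=2r^2/(1+2\mu)+O(r^4)$. So $0$ is a barrier.

\smallskip
\noindent\textbf{Step 4: The uniform bound.}
Suppose $|\omega|\ge4$. Then $y(0+)\ge\omega^2/(2n)$. Since $|\mu|$ and $|1-\mu|$ are at most $n/|\omega|$,
\[
 \mathcal R(c\,\omega^2/n)\ge\omega^2\big(1-(\tfrac12+c)^2-c^2a^2\big)>0
\]
for a small $c=c(a)\in(0,\frac12)$. So $c\,\omega^2/n$ is a barrier, which gives \eqref{coercive} for these types. Among the types with $0<|\omega|<4$, all but finitely many have $|\mu|\ge4$ and $|m\omega|\ge1$, and then $Y_{m,k}(a)\ge\frac12$ by Step 2. The remaining noncritical types have $Y_{m,k}(a)>0$.
\end{proof}

Lemmas \ref{kink} and \ref{signs} together prove Lemma \ref{linear}(2).

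\section{Estimates for the linearized equations}\label{estimates}

It remains to prove Lemma \ref{linear}(1). We use the classical theory of the div--curl system on a compact manifold with boundary \cite[Chapter 3]{Sc}. It gives the estimate
\begin{equation}\label{divcurl}
 \|u\|_{H^{s+1}}\le C\big(\|\curl u\|_{H^s}+\|\div u\|_{H^s}+\|u_r\|_{H^{s+1/2}(\pa M)}+\|u\|_{L^2}\big)
\end{equation}
and the corresponding regularity statement. On $M$, the kernel of $u\mapsto(\curl u,\div u,u_r|_{\pa M})$ is spanned by $\pa_z$. Its range consists of the triples whose first entry is divergence-free and whose other two entries have equal integrals. So on each type other than $(0,0)$, the system is uniquely solvable whenever the prescribed curl is divergence-free.

Fix a type with $\omega\ne0$, and identify closed two-forms with divergence-free fields. We show that the problem $\mathscr L\eta=(v_1,v_2)$, $\eta_r|_{\pa M}=h$ has a unique solution of that type, and that
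\begin{equation}\label{goal}
 |\omega|\,\|\eta\|_{s+1}\le C\big(\|v_1\|_s+\|v_2\|_s+|\omega|\,|h|_{s+1}\big),\qquad s=2,3,
\end{equation}
with $C$ independent of the type. Adding the estimate for $s=3$ to $\omega^2$ times the estimate for $s=2$, and summing over types, then proves Lemma \ref{linear}(1).

\smallskip
\noindent\textbf{Step 1: Reduction to a div--curl system.}
Write $B^0=b_0W$ with $b_0=1/E_0$. Its current is $J^0=\lambda B^0$, where $\lambda=2/E_0$. Let
\[
 u=[B^0,\eta]=i\omega b_0\eta-(\eta\cdot\nabla b_0)W,\qquad\text{so that}\qquad
 i\omega\,\eta=\frac1{b_0}\Big(u+\frac{u\cdot\nabla b_0}{i\omega b_0}W\Big).
\]
Thus $u$ and $\omega\eta$ have comparable norms in $H^{s}$ and in $\mathcal A^{s}$, uniformly in the type. The variation of $bw$ is $(\Lie_\eta\delta)(B^0,\cdot)=u^\flat+\Lie_\eta(B^0)^\flat$, where $\flat$ lowers the index with the Euclidean metric. So the problem reads
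\begin{equation}\label{usys}
 \curl(u+J^0\times\eta)=v_1,\qquad\div u=b_0v_2,\qquad u_r|_{\pa M}=i\omega b_0h .
\end{equation}
Because $B^0$ is force-free,
\begin{equation}\label{lower}
 \curl(J^0\times\eta)=J^0\div\eta+[\eta,J^0]=\frac{v_2}{i\omega}J^0+(\eta\cdot\nabla\lambda)B^0-\lambda u ,
\end{equation}
and the right side contains no derivatives of $u$.

\smallskip
\noindent\textbf{Step 2: Sobolev estimates.}
By \eqref{divcurl} and \eqref{lower},
\begin{equation}\label{sob}
 \|u\|_{H^{s+1}}\le C\big(\|v_1\|_{H^s}+\|v_2\|_{H^s}+|\omega|\,\|h\|_{H^{s+1/2}}\big)+C\|u\|_{H^s},
\end{equation}
and solutions with smooth data are smooth. The same estimate holds with $tJ^0$ in place of $J^0$ for $0\le t\le1$. These operators are therefore semi-Fredholm on fields of the given type, and their index equals its value at $t=0$, which is zero.

A solution of \eqref{usys} with zero data gives a bounded solution of \eqref{ode} with $U(0)=U(a)=0$. It vanishes by Lemma \ref{signs}. So \eqref{usys} is uniquely solvable on each type.

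Since $n\|u\|_{H^s}\le C\|u\|_{H^{s+1}}$, the last term of \eqref{sob} can be absorbed when $n$ is large. Only finitely many types remain. So \eqref{sob} holds without its last term, with one constant for all types.

\smallskip
\noindent\textbf{Step 3: Analytic estimates.}
Let $I\in\{1,2\}^l$ with $l\ge1$. The trace of $\pa^Iu$ contains only frequencies of size at most $n+l+1$. Its $H^{s+1/2}$ norm is therefore at most $C(n+l)\|\pa^Iu\|_{H^s(M)}$, and \eqref{divcurl} gives
\[
 \|\pa^Iu\|_{H^{s+1}}\le C\big(\|\pa^I\curl u\|_{H^s}+\|\pa^I\div u\|_{H^s}+(n+l)\|\pa^Iu\|_{H^s}\big).
\]
Also $\|\pa^Iu\|_{H^s}\le\|\pa^{I'}u\|_{H^{s+1}}$, where $I'$ is $I$ without its first entry. We multiply by $\gamma_l(n)$, sum over $I$ and over $l\le l_0$, and use \eqref{weights}. In the norms truncated to $l\le l_0$, which are finite, we obtain
\begin{align*}
 \|u\|_{s+1}&\le e^{\sigma n}\|u\|_{H^{s+1}}+C\big(\|\curl u\|_s+\|\div u\|_s\big)+C\rho\,\|u\|_{s+1},\\
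 \|u\|_s&\le e^{\sigma n}\|u\|_{H^s}+C\rho\,\|u\|_{s+1}.
\end{align*}
By \eqref{usys}, \eqref{lower} and the product estimate,
\[
 \|\curl u\|_s+\|\div u\|_s\le C\big(\|v_1\|_s+\|v_2\|_s+\|u\|_s\big).
\]
The constants do not depend on $\rho$, $l_0$ or the type. We fix $\rho$ so small that the terms $C\rho\|u\|_{s+1}$ can be absorbed, bound $\|u\|_{H^{s+1}}$ by Step 2, and let $l_0\to\infty$. This proves \eqref{goal}. \qed

\end{document}
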